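\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Open Question}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\BM{\mathcal{BM}}
\newcommand\dbm{d_{BM}}
\newcommand\eps{\varepsilon}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Convex bodies at Banach--Mazur distance\\ greater than $n$ from the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every centrally symmetric convex body in $\R^n$ is at Banach--Mazur distance exactly $n$ from the simplex. For $n \geq 3$, this appears to be the largest distance known between any two convex bodies. We show that it is exceeded in every dimension $n \geq 2$: each symmetric convex body is a limit of convex bodies whose distance to the simplex is greater than $n$. Hence the non-symmetric Banach--Mazur compactum has diameter greater than $n$, and the bound conjectured by Gr\"unbaum and proved by Gordon, Litvak, Meyer, and Pajor fails in all these dimensions once negative homothets are excluded. The examples are glued from two linear images of a generic symmetric body. We also show that the known upper bound $n+2$ for the distance to the simplex is never attained, and we give an explicit family of bodies of revolution in $\R^3$ at distance greater than $3$ from the tetrahedron.
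\end{abstract}

\section{Introduction and Results}

This paper answers the question of whether two convex bodies in $\R^n$ can be at Banach--Mazur distance greater than $n$. We show that they can for every $n \geq 2$, even if one of them is a simplex and the other is almost symmetric.

We first fix the notation. Throughout, $n \geq 2$ is an integer. We write $\langle \cdot,\cdot \rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm, $\B^n$ for the Euclidean unit ball, and $e^1,\ldots,e^n$ for the standard basis. Vectors are numbered by superscripts and their coordinates by subscripts. A \emph{convex body} is a compact convex set $K \subseteq \R^n$ with non-empty interior, and $h_K(\xi) = \max_{x \in K} \langle \xi,x \rangle$ is its \emph{support function}. It is \emph{$0$-symmetric} if $K=-K$, and \emph{symmetric} if it has a $0$-symmetric translate. Convergence of convex bodies refers to the Hausdorff metric. All simplices are $n$-dimensional, and $\Delta^n$ stands for any one of them.

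The \emph{Banach--Mazur distance} of convex bodies $K,L \subseteq \R^n$ is
\[
    \dbm(K,L) = \min \{ \rho > 0 : K \subseteq A(L) \subseteq \rho K + v \},
\]
where $A$ ranges over the invertible affine maps and $v$ over $\R^n$. It is symmetric and continuous in $K$ and $L$. The affine equivalence classes of convex bodies form a compact space, the \emph{Banach--Mazur compactum} $\BM^n$. Allowing negative $\rho$ and minimizing $|\rho|$ gives the \emph{Gr\"unbaum distance} $d_G(K,L)$. The two distances agree when one of the bodies is symmetric.

Gr\"unbaum \cite{grunbaum} conjectured that $d_G(K,L) \leq n$ for all $K$ and $L$, and this was proved by Gordon, Litvak, Meyer, and Pajor \cite[Theorem~5.1]{glmp}. The bound is sharp, since
\begin{equation}
\label{eq:sym}
    \dbm(L,\Delta^n) = n
    \quad \text{for every symmetric convex body } L \subseteq \R^n
\end{equation}
(see \cite{grunbaum} or \cite[Corollary~5.8]{glmp}). The maximum of $\dbm$ is not known in any dimension $n \geq 2$. Bizeul and Klartag \cite{bizeulklartag} showed that it is of order $n$ up to a polylogarithmic factor. In the plane it is greater than $2$, because the regular pentagon has distance $1+\frac{\sqrt5}{2}$ to the triangle, as found in 1992 by Lassak \cite{lassak92} and by Fleischer, Mehlhorn, Rote, Welzl, and Yap \cite{fmrwy}. To our knowledge, no pair at distance greater than $n$ has been found for any $n \geq 3$, so that \eqref{eq:sym} has remained the best lower bound. We refer to \cite{lassakszarek} for a recent survey of the subject.

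Both examples involve the simplex, which leads to the quantity
\[
    \sigma_n = \max \{ \dbm(K,\Delta^n) : K \subseteq \R^n \text{ a convex body} \}.
\]
A simplex of maximal volume in $K$ shows that $\sigma_n \leq n+2$ \cite{lagariasziegler,lassak11}. In low dimensions, one has $\sigma_2 \leq \frac94$ \cite{fmrwy} and $\sigma_3 \leq \frac{13}{3}$ \cite{novotny}. Our main result says that neither of the two general bounds is ever the true value.

\begin{theorem}
\label{thm:main}
For every $n \geq 2$, we have $n < \sigma_n < n+2$.
\end{theorem}

The substance of the theorem is the lower bound. Combined with $d_G \leq n$, it has the following immediate consequence.

\begin{corollary}
For every $n \geq 2$, the diameter of $\BM^n$ is greater than $n$. Neither body of a pair attaining the diameter is symmetric.
\end{corollary}

We obtain the lower bound from a stronger statement: no symmetric body is even a local maximizer of the distance to the simplex.

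\begin{theorem}
\label{thm:dense}
Let $L \subseteq \R^n$ be a $0$-symmetric convex body and let $\delta \in (0,1)$. Then there exists a convex body $K$ with
\[
    (1-\delta) L \subseteq K \subseteq (1+\delta) L
    \quad \text{and} \quad
    \dbm(K,\Delta^n) > n.
\]
It can be chosen to have a $C^\infty$ boundary, or to be a polytope.
\end{theorem}

The idea of the proof is as follows. Suppose that a simplex $S \subseteq K$ is mapped into $-K$ by a linear operator $T$. A decomposition of the identity shows that every positive homothet of $S$ containing $K$ has ratio at least $\tr T$ (Section~\ref{sec:critical}). There are operators $T$ arbitrarily close to the identity for which both $\tr T$ and $\tr T^{-1}$ exceed $n$. It is therefore enough to find $K$ such that every optimal simplex is mapped into $-K$ by $T$ or by $T^{-1}$. In Section~\ref{sec:generic}, we show that a generic $0$-symmetric body $L$ has finitely many optimal simplices, no two of which share a vertex. They come in pairs $\pm S$. In Section~\ref{sec:gluing}, we build $K$ so that it coincides with $T^{-1}(L)$ near the vertices of one simplex of each pair, and with $L$ near the vertices of the other.

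This argument does not specify the body $L$ and gives no explicit lower bound for $\sigma_n-n$. In dimension $3$, we can start from the Euclidean ball instead and write the examples down.

\begin{theorem}
\label{thm:3d}
There exists $c>0$ such that, for all sufficiently small $\eps>0$, the set
\[
    C_\eps = \{ x \in 2\B^3 : \|x\|^2 + \eps (9x_1^5 - 10x_1^3) \leq 1 \}
\]
is a convex body with $\dbm(C_\eps,\Delta^3) \geq 3 + c\eps^2$.
\end{theorem}

Theorem~\ref{thm:3d} is proved in Section~\ref{sec:3d}, which depends only on Section~\ref{sec:critical}.

\section{The Distance to the Simplex and Critical Simplices}
\label{sec:critical}

This section contains the trace estimate behind our lower bounds and describes the optimal simplices of nearly symmetric bodies. The use of matrix decompositions to study Banach--Mazur positions goes back to Ader \cite{ader} and was extended to arbitrary convex bodies by Grundbacher and Kobos \cite{grundbacherkobos}. For a simplex, the decomposition we need comes directly from barycentric coordinates.

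Let $S$ be a simplex with vertices $p^0,\ldots,p^n$ and barycentric coordinate functions $\beta_0,\ldots,\beta_n$. Let $\xi^i$ be the gradient of the affine function $\beta_i$. It is a non-zero normal vector of the facet opposite to $p^i$ and depends smoothly on the vertices. As $n \geq 2$, no two of the vectors $\xi^i$ are parallel. Differentiating the identities $\sum_i \beta_i(x) = 1$ and $\sum_i \beta_i(x) p^i = x$ gives
\begin{equation}
\label{eq:decomp}
    \sum_{i=0}^n \xi^i = 0
    \quad \text{and} \quad
    \sum_{i=0}^n p^i (\xi^i)^{\top} = I.
\end{equation}

For a convex body $K$, let $\lambda(S,K)$ be the least $\rho>0$ such that $K$ lies in a translate of $\rho S$. Then $\dbm(K,\Delta^n)$ is the minimum of $\lambda(S,K)$ over all simplices $S \subseteq K$. We call the minimizers \emph{optimal} for $K$.

\begin{lemma}
\label{lem:trace}
For every simplex $S$ and every convex body $K$,
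\begin{equation}
\label{eq:lambda}
    \lambda(S,K)
    = 1 + \sum_{i=0}^n \max_{x \in K} (-\beta_i(x))
    = \sum_{i=0}^n h_K(-\xi^i).
\end{equation}
If $T$ is a linear operator with $Tp^i \in -K$ for $i=0,\ldots,n$, then $\lambda(S,K) \geq \tr T$.
\end{lemma}
\begin{proof}
The translates of $\rho S$ are the sets $\{ x : \beta_i(x) \geq -c_i \text{ for all } i \}$ with $1+\sum_i c_i = \rho$. Such a set contains $K$ if and only if
\[
    c_i \geq \max_{x \in K} (-\beta_i(x)) = h_K(-\xi^i) - \beta_i(0)
\]
for all $i$. Since $\sum_i \beta_i(0)=1$, this proves \eqref{eq:lambda}. If $-Tp^i \in K$ for all $i$, then \eqref{eq:decomp} yields
\[
    \sum_{i=0}^n h_K(-\xi^i)
    \geq \sum_{i=0}^n \langle \xi^i, Tp^i \rangle
    = \tr T. \qedhere
\]
\end{proof}

Let $L$ be a $0$-symmetric convex body. We call a simplex $S \subseteq L$ \emph{critical} for $L$ if
\[
    h_L(\xi^i) = \langle \xi^i,p^i \rangle
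    \quad \text{for } i=0,\ldots,n.
\]
This means that $L$ is supported at each vertex of $S$ by a hyperplane parallel to the opposite facet, in analogy with an Auerbach basis. If $S$ is critical, then so is $-S$, and $-S \neq S$ because $n \geq 2$. The first part of the next lemma includes the classical proof of \eqref{eq:sym}.

\begin{lemma}
\label{lem:limit}
Let $L \subseteq \R^n$ be a $0$-symmetric convex body.
\begin{enumerate}[(i)]
\item We have $\dbm(L,\Delta^n)=n$, and a simplex is optimal for $L$ if and only if it is critical for $L$.
\item Let $K_m$ be convex bodies converging to $L$ and let $S_m$ be optimal for $K_m$. Then, along a subsequence, the vertices of $S_m$ converge to the vertices of a critical simplex of $L$.
\end{enumerate}
In particular, the vertex tuples of the critical simplices of $L$ form a compact subset of $(\R^n)^{n+1}$.
\end{lemma}
\begin{proof}
For a simplex $S \subseteq L$, we get from \eqref{eq:decomp} and \eqref{eq:lambda} that
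\[
    \lambda(S,L)
    = \sum_{i=0}^n h_L(\xi^i)
    \geq \sum_{i=0}^n \langle \xi^i,p^i \rangle
    = n,
\]
with equality exactly when $S$ is critical. Replacing $p^i$ by a point $x$ multiplies the volume of $S$ by $|\beta_i(x)|$. A simplex of maximal volume in $L$ therefore satisfies $\beta_i \leq 1 = \beta_i(p^i)$ on $L$, so it is critical. This proves (i).

In (ii), we have $\lambda(S_m,K_m) = \dbm(K_m,\Delta^n) \to n$. Hence the volumes
\[
    \vol(S_m) \geq \lambda(S_m,K_m)^{-n} \vol(K_m)
\]
are bounded away from $0$. Along a subsequence, the vertices thus converge to those of a simplex $S \subseteq L$. By \eqref{eq:lambda}, we have $\lambda(S,L)=n$, so $S$ is critical. The last assertion is the case $K_m=L$.
\end{proof}

\section{Critical Simplices of a Generic Symmetric Body}
\label{sec:generic}

Our aim in this section is to approximate any $0$-symmetric body by one whose critical simplices are finite in number and have pairwise disjoint vertex sets. We use a transversality argument of a standard kind, within a finite-dimensional family of bodies. The related question of counting the Auerbach bases of a generic norm was studied by Weber and Wojciechowski \cite{weberwojciechowski}.

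Fix an even integer $D \geq 4n+2$. Let $\mathcal H$ be the vector space of homogeneous polynomials of degree $D$ on $\R^n$, equipped with Lebesgue measure.

\begin{lemma}
\label{lem:sard}
Let $r \leq 2n+1$ and let $X \subseteq (\R^n)^r$ be an open set consisting of tuples $x=(x^1,\ldots,x^r)$ of non-zero, pairwise non-parallel vectors. Let $g^1,\ldots,g^r : X \to \R^n$ be smooth and let $Z \subseteq X$ be a null set. Then, for almost every $P \in \mathcal H$, the set
\[
    X_P = \{ x \in X : \nabla P(x^k) = g^k(x) \text{ for } k=1,\ldots,r \}
\]
is discrete and disjoint from $Z$.
\end{lemma}
\begin{proof}
We first show that, for each $x \in X$, the linear map $P \mapsto (\nabla P(x^k))_{k=1}^r$ from $\mathcal H$ to $(\R^n)^r$ is onto. Fix $k$. Choose linear forms $\ell_1,\ldots,\ell_r$ with $\ell_j(x^k)=1$ for all $j$ and $\ell_j(x^j)=0$ for $j \neq k$. The polynomial
\[
    R = \ell_k^{D-2r+1} \prod_{j \neq k} \ell_j^2
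\]
is homogeneous of degree $D-1$. For $a \in \R^n$, the gradient of $\langle a,\cdot \rangle R \in \mathcal H$ vanishes at $x^j$ for $j \neq k$, and at $x^k$ it equals $a + \langle a,x^k \rangle \nabla R(x^k)$. By Euler's identity, the inner product of this vector with $x^k$ is $D \langle a,x^k \rangle$. So the vector vanishes only for $a=0$, and hence it takes every value in $\R^n$ as $a$ varies. Surjectivity follows.

Consequently,
\[
    W = \{ (P,x) \in \mathcal H \times X : x \in X_P \}
\]
is a smooth bundle over $X$ whose fibres are affine spaces of dimension $\dim \mathcal H - rn$. In particular, $W$ is a manifold of dimension $\dim \mathcal H$, and the part of $W$ lying over $Z$ is a null subset of $W$. The projection $W \to \mathcal H$ is a smooth map between manifolds of equal dimension, so it maps null sets to null sets. Thus $X_P \cap Z = \emptyset$ for almost every $P$. By Sard's theorem, almost every $P$ is also a regular value of this projection, and then $X_P$ is discrete by the inverse function theorem.
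\end{proof}

Let $\mathcal P \subseteq \mathcal H$ be the open set of polynomials whose Hessian is positive definite at every non-zero point. Each $P \in \mathcal P$ is even, convex, and positive outside the origin. Hence
\[
    L_P = \{ x \in \R^n : P(x) \leq 1 \}
\]
is a $0$-symmetric convex body with smooth boundary.

\begin{lemma}
\label{lem:generic}
For almost every $P \in \mathcal P$, the body $L_P$ has finitely many critical simplices, and no two of them have a common vertex.
\end{lemma}
\begin{proof}
Let $S$ be critical for $L_P$. Then $P(p^i)=1$, $\langle \xi^i,p^i \rangle > 0$, and $\nabla P(p^i)$ is parallel to $\xi^i$. Euler's identity determines the factor, so that
\begin{equation}
\label{eq:critical}
    \nabla P(p^i) = \frac{D}{\langle \xi^i,p^i \rangle} \, \xi^i
    \quad \text{for } i=0,\ldots,n.
\end{equation}
The right-hand side depends only on the vertices and not on $P$. The vertices are pairwise non-parallel, since parallel vertices would have parallel gradients and hence parallel vectors $\xi^i$.

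We apply Lemma~\ref{lem:sard} to the system \eqref{eq:critical}, with $r=n+1$. Here $X$ is the set of affinely independent tuples of pairwise non-parallel vectors with $\langle \xi^i,p^i \rangle > 0$ for all $i$. For $Z$ we take the tuples in which some $n$ vectors are linearly dependent. Together with the compactness in Lemma~\ref{lem:limit}, this shows that almost every $P \in \mathcal P$ has the following property.
\begin{itemize}
\item[$(*)$] The body $L_P$ has finitely many critical simplices, and any $n$ vertices of a critical simplex are linearly independent.
\end{itemize}

Suppose that $P$ satisfies $(*)$ and that $S \neq S'$ are critical simplices with vertices $p^0,\ldots,p^n$ and $q^0,\ldots,q^n$, where $p^0=q^0$. The vectors $\xi^i$ continue to refer to $S$.

\textbf{Case 1.} Every $q^i$ belongs to $\{ \pm p^0,\ldots,\pm p^n \}$. \\
After renumbering, we have $q^i = \pm p^i$ for all $i$, and $q^j=-p^j$ for some $j \neq 0$. As $n \geq 2$, there is an index $i \notin \{0,j\}$. The tangent hyperplanes of $L_P$ at $p^i$ and $q^i$ are parallel, and therefore so are the facets of $S$ and $S'$ opposite to these vertices. Hence $\xi^i$ is orthogonal both to $p^0-p^j$ and to $q^0-q^j = p^0+p^j$. This gives $\langle \xi^i,p^0 \rangle = 0$. The facet of $S$ opposite to $p^i$ then lies in a hyperplane through the origin, which contradicts $(*)$. So this case does not occur.

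\textbf{Case 2.} Some vertex of $S'$, say $q^1$, does not belong to $\{ \pm p^0,\ldots,\pm p^n \}$. \\
Let $x^1,\ldots,x^r$ list the points $p^0,\ldots,p^n$, followed by those $q^i$ that are not among $\pm p^0,\ldots,\pm p^n$. Then $r \leq 2n+1$. These vectors are pairwise non-parallel, since parallel boundary points of $L_P$ are equal or opposite. Every vertex of $S$ and $S'$ is of the form $\pm x^k$. There are finitely many possible patterns of such indices and signs, so it suffices to show that each pattern occurs only for a null set of polynomials $P$.

Fix a pattern and regard the $p^i$ and $q^i$ as functions of $x \in (\R^n)^r$. Let $X$ be the open set on which the $x^k$ are pairwise non-parallel, both tuples of vertices are affinely independent, and the denominators in \eqref{eq:critical} are positive for both tuples. If $x^k$ is one of the $p^i$, define $g^k(x)$ by the corresponding right-hand side of \eqref{eq:critical} for $S$. Otherwise, use the one for $S'$. Every pair of critical simplices with the given pattern then yields a point $x \in X_P$.

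The facets of $S$ and $S'$ opposite to the common vertex $p^0=q^0$ are both parallel to the tangent hyperplane at this point. Hence $x$ also satisfies
\[
    \det ( q^1-q^2,\ p^2-p^1,\ \ldots,\ p^n-p^1 ) = 0.
\]
The vector $q^1$ is one of the variables $x^k$, and this variable occurs in none of $q^2,p^1,\ldots,p^n$. The determinant is therefore a non-zero polynomial in $x$, and its zero set $Z$ in $X$ is null. By Lemma~\ref{lem:sard}, the set $X_P$ meets $Z$ only for a null set of $P$.
\end{proof}

\section{The Maximal Distance to the Simplex}
\label{sec:gluing}

We now prove Theorems~\ref{thm:main} and~\ref{thm:dense}. The construction is carried out in the next lemma. Its hypothesis lets us change the body near the vertices of half of the critical simplices while leaving it intact near the vertices of their reflections.

\begin{lemma}
\label{lem:gluing}
Let $P \in \mathcal P$. Suppose that $V \subseteq \bd(L_P)$ is a finite set with $V \cap (-V) = \emptyset$, and that the vertex set of each critical simplex of $L_P$ is contained in $V$ or in $-V$. Then there are convex bodies $K_\eps$ with $C^\infty$ boundary, defined for all small $\eps>0$, such that $K_\eps \to L_P$ as $\eps \to 0$ and
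\[
    \dbm(K_\eps,\Delta^n) \geq n + \frac{\eps^2}{1+\eps}.
\]
\end{lemma}
\begin{proof}
Choose $\eta>0$ and a smooth function $\chi$ with compact support in $\R^n \setminus \{0\}$ such that $\chi=1$ on $U' = V + 2\eta\B^n$ and $\chi=0$ on $-U'$. Put $U = V + \eta\B^n$. The operator
\[
    T = T_\eps = \diag \left( 1+\eps, \frac{1}{1+\eps}, 1, \ldots, 1 \right)
\]
satisfies
\begin{equation}
\label{eq:traces}
    \tr T = \tr T^{-1} = n + \frac{\eps^2}{1+\eps}.
\end{equation}
Define
\[
    F_\eps(x) = P(x) + \chi(x) \bigl( P(Tx) - P(x) \bigr)
    \quad \text{and} \quad
    K_\eps = \{ x \in \R^n : F_\eps(x) \leq 1 \}.
\]
The difference $F_\eps-P$ tends to $0$ uniformly, together with its first and second derivatives. It vanishes outside the support of $\chi$, and on this compact set the Hessian of $P$ is uniformly positive definite. Thus $F_\eps$ is convex for small $\eps$. Since $F_\eps(0)=0$, the set $K_\eps$ is a convex body with $C^\infty$ boundary, and $K_\eps \to L_P$.

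Let $\eps$ be so small that $T(U)$ and $T^{-1}(U)$ are contained in $U'$. As $P$ is even, we have
\begin{align*}
    F_\eps(-Tx) &= P(Tx) = F_\eps(x) && \text{for } x \in U, \\
    F_\eps(-T^{-1}x) &= P(x) = F_\eps(x) && \text{for } x \in -U.
\end{align*}
It follows that
\begin{equation}
\label{eq:maps}
    T(K_\eps \cap U) \subseteq -K_\eps
    \quad \text{and} \quad
    T^{-1}(K_\eps \cap (-U)) \subseteq -K_\eps.
\end{equation}

Let $S_\eps$ be optimal for $K_\eps$. For all sufficiently small $\eps$, the vertex set of $S_\eps$ is contained in $U$ or in $-U$. Indeed, by Lemma~\ref{lem:limit}, any sequence $\eps_m \to 0$ has a subsequence along which the vertices converge to those of a critical simplex, and these limits all lie in $V$ or all lie in $-V$. By \eqref{eq:maps}, Lemma~\ref{lem:trace} applies to $S_\eps$ with one of the operators $T$ and $T^{-1}$. The assertion now follows from \eqref{eq:traces}.
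\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The body $L$ can be approximated by polytopes of the form $\{ x : |\langle a^j,x \rangle| \leq 1 \text{ for } j=1,\ldots,N \}$. Such a polytope is approximated by $L_P$ for
\[
    P(x) = \sum_{j=1}^N \langle a^j,x \rangle^D + \gamma \|x\|^D,
\]
where we first choose a large even $D \geq 4n+2$ and then a small $\gamma>0$. This polynomial belongs to $\mathcal P$. After an arbitrarily small change of its coefficients, it also satisfies the conclusion of Lemma~\ref{lem:generic}.

The critical simplices of $L_P$ split into pairs $\{S,-S\}$ with $S \neq -S$. Select one simplex from each pair, and let $V$ be the set of all vertices of the selected simplices. Then $-V$ is the set of vertices of the remaining ones. Distinct critical simplices have no common vertex, so $V \cap (-V) = \emptyset$. Lemma~\ref{lem:gluing} gives smooth bodies $K$ arbitrarily close to $L_P$ with $\dbm(K,\Delta^n)>n$. By continuity, this inequality persists for all polytopes sufficiently close to $K$.
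\end{proof}

For the upper bound in Theorem~\ref{thm:main}, we follow the argument of \cite{lagariasziegler,lassak11}, but select the simplex of maximal volume one vertex at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Theorem~\ref{thm:dense}. Since the maximum defining $\sigma_n$ is attained, it remains to show that $\dbm(K,\Delta^n)<n+2$ for each convex body $K$.

Identify $\R^n$ with the hyperplane $x_{n+1}=1$ in $\R^{n+1}$. Let $\mathcal M$ be the compact set of all ordered vertex tuples of simplices of maximal volume in $K$. Each of them is a basis of $\R^{n+1}$. If $0 \leq j \leq n$ and some tuple in $\mathcal M$ begins with $p^0,\ldots,p^{j-1}$, let $\pi_j$ be the quotient map of $\R^{n+1}$ with kernel $\lin\{p^0,\ldots,p^{j-1}\}$, and let
\[
    E_j = \{ \pi_j(v) : \text{some tuple in } \mathcal M \text{ begins with } p^0,\ldots,p^{j-1},v \}.
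\]
This set is compact and non-empty. We choose $p^0,\ldots,p^{n-1}$ inductively so that $0 \notin \conv(E_j)$ for $j=0,\ldots,n$. For $j=0$, this holds because $x_{n+1}=1$ on $E_0$.

Suppose that $j<n$ and $0 \notin \conv(E_j)$. Take a linear functional $\ell$ that is positive on $E_j$. Among the points $v$ in the definition of $E_j$, choose $p^j$ so that $\pi_j(p^j)/\ell(\pi_j(p^j))$ is an extreme point of $\conv\{ w/\ell(w) : w \in E_j \}$. If $0 \in \conv(E_{j+1})$, then
\[
    \sum_k \alpha_k \pi_j(v^k) = \mu \, \pi_j(p^j)
\]
for some $\mu \in \R$, weights $\alpha_k>0$, and points $v^k$ such that $p^0,\ldots,p^j,v^k$ begins a tuple in $\mathcal M$. Reordering these tuples shows that $\pi_j(v^k) \in E_j$. Applying $\ell$ gives $\mu>0$, and extremality forces each $\pi_j(v^k)$ to be a multiple of $\pi_j(p^j)$. This contradicts the linear independence of $p^0,\ldots,p^j,v^k$ and completes the induction.

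Extend $p^0,\ldots,p^{n-1}$ to a simplex $S \subseteq K$ of maximal volume. Then $|\beta_i| \leq 1$ on $K$ for all $i$. If some $v \in K$ had $\beta_n(v)=-1$, then $(p^0,\ldots,p^{n-1},v) \in \mathcal M$ and $\pi_n(v) = -\pi_n(p^n)$, contrary to $0 \notin \conv(E_n)$. Hence the maximum of $-\beta_n$ on $K$ is less than $1$, and \eqref{eq:lambda} gives $\lambda(S,K)<n+2$.
\end{proof}

\section{The Distance of a Body of Revolution to the Tetrahedron}
\label{sec:3d}

It remains to prove Theorem~\ref{thm:3d}. The critical simplices of $\B^3$ form a continuous family, so Lemma~\ref{lem:gluing} is not available. Instead, we find for each of them an affine map that takes $C_\eps$ to $-C_\eps$ near the vertices, up to a small error.

Write $\psi(x) = 9x_1^5 - 10x_1^3$. We call a tuple $p=(p^0,\ldots,p^3)$ of unit vectors \emph{regular} if $\langle p^i,p^j \rangle = -\frac13$ for $i \neq j$. In this case, any three of the vectors are linearly independent, and
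\begin{equation}
\label{eq:regular}
    \sum_{i=0}^3 p^i = 0,
    \qquad
    \sum_{i=0}^3 p^i (p^i)^{\top} = \frac43 I,
    \qquad
    \xi^i = \frac34 p^i.
\end{equation}
The vertex tuple of a critical simplex of $\B^3$ is regular. Indeed, each vertex is a unit vector orthogonal to the opposite facet, so all inner products of distinct vertices have a common value $\gamma<1$. The Gram determinant $(1-\gamma)^3(1+3\gamma)$ vanishes, whence $\gamma=-\frac13$.

\begin{lemma}
\label{lem:jets}
Let $p$ be regular. Then $\sum_i \psi(p^i)=0$. Moreover, there is a unique pair $(Y,b)$, consisting of a symmetric matrix $Y$ with $\tr Y=0$ and a vector $b \in \R^3$, such that $Q(x) = 2\langle Yx+b,x \rangle$ satisfies
\begin{equation}
\label{eq:jets}
    Q(p^i) = \psi(p^i)
    \quad \text{and} \quad
    \nabla Q(p^i) - \nabla\psi(p^i) = \mu_i p^i
    \quad (i=0,\ldots,3)
\end{equation}
for some $\mu_i \in \R$. This pair depends continuously on $p$, and $Y \neq 0$.
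\end{lemma}
\begin{proof}
Let $t_i = p^i_1$. By \eqref{eq:regular}, we have $\sum_i t_i=0$ and $\sum_i t_i^2=\frac43$. Newton's identities for four numbers with sum zero give
\[
    \sum_i t_i^5
    = \frac56 \Bigl( \sum_i t_i^2 \Bigr) \Bigl( \sum_i t_i^3 \Bigr)
    = \frac{10}{9} \sum_i t_i^3,
\]
which is the first assertion.

For a smooth function $f$, let $J(f)$ consist of its values and its spherical gradients at $p^0,\ldots,p^3$. This is an element of a $12$-dimensional space, and \eqref{eq:jets} says that $J(Q)=J(\psi)$. If $f$ sums to zero over every regular tuple, then differentiating along rotations of $p$ shows that
\[
    \sum_i f(p^i) = 0
    \quad \text{and} \quad
    \sum_i p^i \times \nabla f(p^i) = 0.
\]
These four linear conditions on $J(f)$ are independent, since the planes $(p^i)^\perp$ span $\R^3$. They define an $8$-dimensional subspace. It contains $J(\psi)$ and, by \eqref{eq:regular}, also $J(Q)$ for every pair $(Y,b)$.

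The pairs $(Y,b)$ form an $8$-dimensional space as well. Existence, uniqueness, and continuity therefore follow once we show that $J(Q)=0$ implies $(Y,b)=0$. If $J(Q)=0$, then $4Yp^i+2b = \nu_i p^i$ for some $\nu_i \in \R$. Taking the inner product with $p^i$ and using $Q(p^i)=0$ gives $\nu_i = -2\langle b,p^i \rangle$. Summing the vector equations over $i$, we obtain $8b = -\frac83 b$. Thus $b=0$, all $\nu_i$ vanish, and $Y=0$.

Finally, suppose that \eqref{eq:jets} holds with $Y=0$. Then $\mu_i p^i = 2b - \nabla\psi(p^i)$, where $\nabla\psi(p^i)$ is a multiple of $e^1$, and
\[
    \mu_i
    = \psi(p^i) - \langle \nabla\psi(p^i),p^i \rangle
    = 4t_i^3 (5-9t_i^2).
\]
The vectors $\mu_i p^i$ all lie in $\lin\{b,e^1\}$, so $\mu_k=0$ for some $k$. Hence $b$ is a multiple of $e^1$. If $\mu_j \neq 0$ for some $j$, then $p^j=\pm e^1$ and $t_k=\mp\frac13$, contradicting $\mu_k=0$. So all $\mu_i$ vanish, and $t_i^2 \in \{0,\frac59\}$ for all $i$. This is incompatible with $\sum_i t_i^2=\frac43$.
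\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
For small $\eps$, the function $\|x\|^2+\eps\psi(x)$ is convex on $2\B^3$. So $C_\eps$ is a convex body, and its radial function at a unit vector $\theta$ is $1-\frac{\eps}{2}\psi(\theta)+O(\eps^2)$. All implied constants in this proof are absolute.

Let $S$ be optimal for $C_\eps$, with vertices $x^0,\ldots,x^3$ and associated vectors $\xi^0,\ldots,\xi^3$. Since we may take $c \leq 1$, we need to consider only those $\eps$ for which $\lambda(S,C_\eps) \leq 3+\eps^2$. Choose a regular tuple $p$ minimizing $\max_i \|x^i-p^i\|$, and put
\[
    \rho = \eps + \max_i \|x^i-p^i\|,
    \qquad
    s_i = 1 - \|x^i\|^2 - \eps\psi(x^i) \geq 0.
\]
By Lemma~\ref{lem:limit}, we have $\rho \to 0$ as $\eps \to 0$.

\textbf{Step 1.} We show that $\rho=O(\eps)$ and $s_i=O(\eps^2)$. \\
Let $\theta^i = \xi^i/\|\xi^i\|$. By \eqref{eq:regular}, we have $\theta^i = p^i+O(\rho)$ and $\|\xi^i\| = \frac34+O(\rho)$. The support function is at least the radial function, and $\psi$ is odd, so
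\[
    h_{C_\eps}(-\theta^i) \geq 1 + \frac{\eps}{2}\psi(p^i) + O(\eps\rho).
\]
On the other hand,
\[
    \langle \theta^i,x^i \rangle
    = 1 - \frac12 \bigl( s_i + \eps\psi(x^i) + \|x^i-\theta^i\|^2 \bigr).
\]
We subtract, multiply by $\|\xi^i\|$, and sum over $i$. Using \eqref{eq:decomp}, \eqref{eq:lambda}, and $\sum_i \psi(p^i)=0$, we obtain
\[
    \eps^2
    \geq \lambda(S,C_\eps) - 3
    \geq \frac12 \sum_{i=0}^3 \|\xi^i\| \bigl( s_i + \|x^i-\theta^i\|^2 \bigr) + O(\eps\rho).
\]
With $\eta=\sqrt{\eps\rho}$, it follows that $s_i=O(\eta^2)$ and $x^i=\theta^i+O(\eta)$.

The unit vector $\theta^i$ is orthogonal to $x^j-x^k$ for $j,k \neq i$. Hence the Gram matrix of $x^0,\ldots,x^3$ has diagonal entries $1+O(\eta)$ and off-diagonal entries $\gamma+O(\eta)$, where $\gamma = \langle x^0,x^1 \rangle$ tends to $-\frac13$. This matrix is singular, so $(1-\gamma)^3(1+3\gamma)=O(\eta)$, and therefore $\gamma=-\frac13+O(\eta)$. In the orthonormal basis obtained from $x^0,x^1,x^2$ by the Gram--Schmidt process, the coordinates of all four vertices are smooth functions of the Gram matrix. The vertices thus lie within $O(\eta)$ of a regular tuple. By the choice of $p$, we get $\rho \leq \eps+O(\sqrt{\eps\rho})$, which proves both claims.

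\textbf{Step 2.} We find points of $-C_\eps$ that give the lower bound. \\
Take $Y$, $b$, $Q$, and $\mu_i$ from Lemma~\ref{lem:jets}. The regular tuples form a compact set, so these data are uniformly bounded and $\tr Y^2 \geq c_0$ for an absolute constant $c_0>0$. Put
\[
    y^i = Yp^i+b,
    \qquad
    a_i = \langle Yp^i,y^i \rangle,
    \qquad
    z^i = x^i + 2\eps(Yx^i+b).
\]
Within $2\B^3$, the body $-C_\eps$ is given by $G \leq 1$, where $G(x) = \|x\|^2-\eps\psi(x)$. Since $x^i=p^i+O(\eps)$, Taylor's formula gives
\begin{equation}
\label{eq:taylor}
\begin{split}
    G(z^i)
    &= 1 - s_i + 2\eps \bigl( Q(x^i)-\psi(x^i) \bigr) \\
    &\quad + 4\eps^2\|y^i\|^2 - 2\eps^2 \langle \nabla\psi(p^i),y^i \rangle + O(\eps^3).
\end{split}
\end{equation}
By Step~1, we have $2\langle p^i,x^i-p^i \rangle = -\eps\psi(p^i)+O(\eps^2)$. Thus \eqref{eq:jets} yields
\[
    Q(x^i)-\psi(x^i) = -\frac{\eps}{2}\mu_i\psi(p^i) + O(\eps^2).
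\]
It also yields $\nabla\psi(p^i) = 2y^i+2Yp^i-\mu_i p^i$ and $2\langle p^i,y^i \rangle = \psi(p^i)$, so that
\[
    \langle \nabla\psi(p^i),y^i \rangle = 2\|y^i\|^2 + 2a_i - \frac12\mu_i\psi(p^i).
\]
Substituting both expressions into \eqref{eq:taylor}, we arrive at
\[
    G(z^i) = 1 - s_i - 4\eps^2 a_i + O(\eps^3).
\]
Recall that $s_i \geq 0$, and note that $\nabla G = 2p^i+O(\eps)$ at distance $O(\eps)$ from $p^i$. For a sufficiently large absolute constant $M$ and all small $\eps$, the points
\[
    q^i = z^i + (2\eps^2 a_i - M\eps^3) p^i
\]
therefore belong to $-C_\eps$. By \eqref{eq:lambda}, \eqref{eq:decomp}, and \eqref{eq:regular},
\begin{align*}
    \dbm(C_\eps,\Delta^3)
    \geq \sum_{i=0}^3 \langle \xi^i,q^i \rangle
    &= \tr(I+2\eps Y) + 2\eps^2 \cdot \frac34 \sum_{i=0}^3 a_i + O(\eps^3) \\
    &= 3 + 2\eps^2 \tr Y^2 + O(\eps^3).
\end{align*}
The theorem follows with $c=\min\{1,c_0\}$.
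\end{proof}

Both constructions stay close to a symmetric body, and neither indicates where $\sigma_n$ lies in the interval $(n,n+2)$. The exact value is open even in the plane, where the triangle and the regular pentagon are believed to attain the diameter of $\BM^2$ (see \cite{lassakszarek}). We end with the corresponding question in high dimensions.

\begin{quest}
Does $\sigma_n-n$ tend to $0$ as $n \to \infty$?
\end{quest}

\end{document}
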